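# An adaptive Bernstein–von Mises theorem for the $\ell_2$-loss in Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Freedman showed that $\ell_2$-credible balls for conjugate priors need not have their nominal frequentist coverage. We construct a proper hierarchical prior in the Gaussian white noise model, independent of the sample size, whose credible balls do have it. The posterior satisfies a Bernstein–von Mises theorem for the squared $\ell_2$-loss, uniformly over self-similar classes of any smoothness. The ordinary credible ball around the posterior mean, neither inflated nor intersected with another set, is therefore an asymptotically exact confidence set. Its radius adapts to the minimax rate and to Pinsker's constant. Coverage remains at least nominal under the weak self-similarity condition of Nickl and Szabó. We also show that no Gaussian prior, however it is fitted to the data, combines exact coverage with optimal size.

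## 1 Introduction

A posterior distribution supplies an estimate together with an assessment of its error. The simplest way to report this assessment is a ball around the posterior mean holding 95% of the posterior mass. In regular parametric models, the Bernstein–von Mises (BvM) theorem shows that this ball contains the truth with probability tending to 95%. We ask whether the same can be true in a nonparametric model, for a prior that adapts to the unknown smoothness and a ball of optimal size.

Cox [8] and Freedman [9] gave a negative answer for conjugate Gaussian priors; see also Leahu [13]. The posterior and sampling distributions of the squared $\ell_2$-error differ in both location and scale. This has been regarded as an obstruction to exact $\ell_2$-credible balls in general [15], and two ways around it have been developed.

The first changes the geometry. Castillo and Nickl [4, 5] proved BvM theorems in norms weak enough to allow $\sqrt n$-estimation. Ray [18] extended them to adaptive priors, with later results in [1, 6]. Intersecting a ball in a weak norm with a smoothness constraint, Ray obtained exact confidence sets for self-similar signals, with $\ell_2$-diameter optimal up to logarithms. He also showed that these sets and the $\ell_2$-credible balls are asymptotically independent under the posterior, so the weak theory does not describe the latter.

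The second keeps the $\ell_2$-ball and multiplies its radius by a sufficiently large factor. This gives conservative coverage under polished tail or related conditions (Szabó, van der Vaart and van Zanten [22], Belitser [2], Rousseau and Szabó [20]). The factor depends on the parameter class, and the credible level no longer determines the coverage. Moreover, the procedures of [22] need stronger self-similarity than frequentist methods do [16, 23]. Whether a Bayesian method can work under the weaker condition of Nickl and Szabó [16] is left open in [15, 16, 18].

We show that neither modification is necessary. For one explicit prior, the ordinary $\ell_2$-credible ball has

- asymptotically exact coverage, at every level, on the self-similar classes of [18, 22] (Theorem 3.1);
- a radius attaining the minimax rate and Pinsker's constant on every Sobolev ellipsoid (Theorem 4.1);
- at least nominal coverage under the condition of [16] (Theorem 4.2).

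To our knowledge, no adaptive prior was previously known to have the first property. Theorem 3.2 gives a necessary condition for it, which excludes all rate-optimal Gaussian empirical Bayes methods. Theorem 4.3 treats two variants of the prior that are exact on larger classes.

An informal example explains the construction. Put a flat prior on the first $K$ coefficients and set the others to zero. The posterior then predicts a squared error of $\chi^2_K/n$. The actual squared error also contains the energy of the omitted coefficients. For a rate-optimal $K$, this energy is of order $K/n$, far beyond the posterior standard deviation $\sqrt{2K}/n$. Now give the next $D\approx K^2$ coefficients a common unknown variance. The posterior cannot estimate these coefficients individually, but it can estimate their total energy. This one-dimensional parameter satisfies a BvM theorem at scale $\sqrt{2D}/n$. For suitable $D$, that scale dominates every other discrepancy and is still smaller than the loss. Most of the work lies in letting the posterior choose $K$ from the same data.

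Several ingredients have precedents. The extra block is a Bayesian counterpart of confidence sets based on risk estimation [3, 14, 19, 21]. Roughly squaring the estimated dimension for this purpose is an idea of [16]. Block priors appear in [10, 24], and slowly growing blocks are a standard route to Pinsker's constant [7]. Our lower bound uses Ingster's mixture method [11].

## 2 Statistical setting

### 2.1 Function classes and the white noise model

We observe the white noise model in sequence form,
$$Y_k=f_k+n^{-1/2}Z_k,\qquad k\ge1,$$
with $f\in\ell_2$ and independent standard normal $Z_k$. We write $\mathbb P_0,\mathbb E_0$ for probability and expectation under the true $f_0$, $\|\cdot\|$ for the $\ell_2$-norm, and $\Phi$ for the standard normal distribution function. The restriction of $f$ to a set of coordinates $B$ is $f_B$.

For real $m\ge1$, let $T_f(m)=\sum_{k\ge m}f_k^2$. For $\beta,R>0$, the Sobolev ellipsoids and the larger Besov balls are
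$$\mathcal S(\beta,R)=\Big\{f:\sum_kk^{2\beta}f_k^2\le R\Big\},\qquad \mathcal B(\beta,R)=\{f:T_f(m)\le Rm^{-2\beta}\text{ for all }m\ge1\}.$$
By Pinsker's theorem [17], the minimax squared-error risk over $\mathcal S(\beta,R)$ is $(P(\beta,R)+o(1))n^{-2\beta/(2\beta+1)}$, where
$$P(\beta,R)=((2\beta+1)R)^{1/(2\beta+1)}\Big(\frac{\beta}{\beta+1}\Big)^{2\beta/(2\beta+1)}.$$

### 2.2 Bernstein–von Mises phenomena for the loss

Let $\hat f_n$ be the posterior mean. For $0<\gamma<1$, let $r_{n,\gamma}$ be the posterior $(1-\gamma)$-quantile of $\|f-\hat f_n\|$. The credible ball is
$$C_{n,\gamma}=\{f:\|f-\hat f_n\|\le r_{n,\gamma}\}.$$
The following property is the one that fails in Freedman's example.

**Definition 1.** A posterior satisfies a *BvM theorem for the loss* on $\mathcal F\subset\ell_2$ if there are statistics $\hat L_n$ and $\hat\sigma_n>0$ such that, uniformly over $f_0\in\mathcal F$,
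$$\mathbb E_0\sup_x\big|\Pi(\|f-\hat f_n\|^2\le\hat L_n+x\hat\sigma_n\mid Y)-\Phi(x)\big|\to0,\tag{2.1}$$
$$\sup_x\big|\mathbb P_0(\|f_0-\hat f_n\|^2\le\hat L_n+x\hat\sigma_n)-\Phi(x)\big|\to0.\tag{2.2}$$

By (2.1), $r_{n,\gamma}^2=\hat L_n+\hat\sigma_n(\Phi^{-1}(1-\gamma)+o_{\mathbb P_0}(1))$. Then (2.2) gives exact coverage at every level:
$$\sup_{f_0\in\mathcal F}|\mathbb P_0(f_0\in C_{n,\gamma})-(1-\gamma)|\to0.\tag{2.3}$$

### 2.3 Self-similarity

Honest confidence sets cannot adapt over a wide range of smoothness unless some signals are excluded [19].

**Definition 2.** For $0<\beta\le\alpha$ and $R\ge1$, set
$$\mathcal T(\alpha,\beta,R)=\{f:R^{-1}m^{-2\alpha}\le T_f(m)\le Rm^{-2\beta}\text{ for all }m\ge1\},$$
$$\mathcal P(\alpha,\beta,R)=\{f\in\mathcal T(\alpha,\beta,R):T_f(m')\le R(m/m')^{2\beta}T_f(m)\text{ for all }m'\ge m\ge1\}.$$
We call the elements of $\mathcal T(\beta,\beta,R)$ *self-similar*.

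Each self-similar hyperrectangle of [18, 22] with smoothness $\beta$ lies in some $\mathcal T(\beta,\beta,R)$. So does almost every draw from Freedman's prior $\bigotimes_k\mathcal N(0,k^{-2\beta-1})$, by Chebyshev's inequality and the Borel–Cantelli lemma along dyadic $m$.

The polished tail condition of [22] says that $T_f$ drops by a fixed factor whenever $m$ is multiplied by a fixed constant. Iterating this, every polished tail sequence for which $T_f$ has a polynomial lower bound lies in some $\mathcal P(\alpha,\beta,R)$.

Nickl and Szabó [16] consider elements of a Sobolev ellipsoid satisfying
$$\sum_{m^{1-\varepsilon}\le k\le m}f_k^2\ge cm^{-2\beta}\quad\text{for all dyadic }m\ge m_0.\tag{2.4}$$
They construct adaptive confidence balls when $\varepsilon<\beta/(2\beta+1/2)$. They also show that none exist for $\varepsilon>1/2$ if the smoothness varies by more than a factor of two. Their class lies in some $\mathcal T(\alpha,\beta,R)$ with $\alpha=\beta/(1-\varepsilon)$, and their sufficient condition becomes
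$$\alpha<\beta\,\frac{4\beta+1}{2\beta+1}.\tag{2.5}$$

The constants in our proofs can be chosen locally uniformly in $(\alpha,\beta)$. The positive results below are therefore also uniform over compact subsets of the stated ranges of these parameters.

## 3 Bernstein–von Mises results

### 3.1 A hierarchical prior with a residual block

Partition $\mathbb N$ into consecutive blocks $B_1,B_2,\dots$ of lengths $d_j=\lceil8^{\sqrt j}\rceil$. Put
$$K_j=d_1+\dots+d_j,\qquad A_j=B_{j+1}\cup\dots\cup B_{4j},\qquad D_j=|A_j|,\qquad \lambda_j=\frac{K_j}{\log(j+1)}.$$
We call $A_j$ the *residual block*. Since $K_j\asymp\sqrt j\,8^{\sqrt j}$,
$$\log K_j\asymp\sqrt j,\qquad \frac{d_{j+1}}{K_j}\asymp\frac1{\sqrt j},\qquad D_j\asymp K_{4j}\asymp\frac{K_j^2}{\log K_j},\qquad\lambda_j\asymp\frac{K_j}{\log\log K_j}.\tag{3.1}$$

For a finite set $B$, let $Q_B$ be the law on $\mathbb R^B$ given by
$$f_B\mid t\sim\mathcal N\big(0,(t/|B|)I\big),\qquad t\sim\mathrm{Exp}(1).$$
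Let $\Pi_j=Q_{B_1}\otimes\dots\otimes Q_{B_j}\otimes Q_{A_j}$, with all later coordinates equal to zero. Our prior $\Pi$ is
$$f\mid J\sim\Pi_J,\qquad \Pi(J=j)\propto e^{-\lambda_j},\quad j\ge1.\tag{3.2}$$
Thus the first $J$ blocks have separate variances, and the next $3J$ share one. The posterior is explicit up to one-dimensional integrals.

**Theorem 3.1.** *For every $\beta>0$ and $R\ge1$, the posterior for the prior (3.2) satisfies a BvM theorem for the loss on $\mathcal T(\beta,\beta,R)$. One may take $\hat L_n$ to be the posterior median of $\|f-\hat f_n\|^2$ and $\hat\sigma_n=\sqrt{2D_{\hat J}}/n$, where $\hat J$ is the posterior mode of $J$. In particular, for every $0<\gamma<1$,*
$$\sup_{f_0\in\mathcal T(\beta,\beta,R)}|\mathbb P_0(f_0\in C_{n,\gamma})-(1-\gamma)|\to0.$$

Neither the prior nor the ball uses $\beta$, $R$ or any bound on them. Some scales in the proof are separated only by logarithmic factors, and we make no claim about accuracy at moderate sample sizes.

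### 3.2 Gaussian priors

The residual block makes the posterior distribution of the loss much wider than it is under a conjugate prior. Such widening is unavoidable.

Let $\mathcal F_\beta$ consist of all $f$ with $f_k=k^{-\beta-1/2}$ for even $k$ and $|f_k|\le k^{-\beta-1/2}$ for odd $k$. This class is self-similar, both in our sense and in that of [18]. Let $f_*$ be the element whose odd coordinates vanish.

**Theorem 3.2.** *Let $\tilde f_n$ be any $\ell_2$-valued estimator and $0\le r_n\le r_n'$ any statistics. Suppose that the balls around $\tilde f_n$ with radii $r_n,r_n'$ have coverage tending to $p<p'$ respectively, uniformly over $\mathcal F_\beta$. Then, under $f_*$, it is impossible that*
$$(r_n'^2-r_n^2)+r_n'/\sqrt n=o_{\mathbb P}\big(n^{-4\beta/(4\beta+1)}\big).\tag{3.3}$$

**Corollary 3.3.** *Consider the posterior for a Gaussian prior on $\ell_2$ whose mean and covariance may depend arbitrarily on $n$ and $Y$. Suppose that (2.3) holds on $\mathcal F_\beta$ at two different levels. Then, under $f_*$, the larger of the two radii is not*
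$$o_{\mathbb P}\Big(n^{-\frac{\beta}{2\beta+1}+\frac1{(2\beta+1)(8\beta+2)}}\Big).$$

Exact coverage therefore costs every Gaussian empirical Bayes method a polynomial factor in size.

## 4 Applications

### 4.1 Adaptive credible balls in $\ell_2$

The bound on the size of the credible ball requires no self-similarity.

**Theorem 4.1.** *For the prior (3.2), all $\beta,R>0$ and $0<\gamma<1$, uniformly over $f_0\in\mathcal B(\beta,R)$,*
$$\max\{r_{n,\gamma}^2,\|\hat f_n-f_0\|^2\}\le\sum_{b\ge1}\frac{d_b\|f_{0,B_b}\|^2}{d_b+n\|f_{0,B_b}\|^2}+o_{\mathbb P_0}\big(n^{-2\beta/(2\beta+1)}\big).\tag{4.1}$$
*The sum is $O(n^{-2\beta/(2\beta+1)})$ on $\mathcal B(\beta,R)$, and at most $(P(\beta,R)+o(1))n^{-2\beta/(2\beta+1)}$ on $\mathcal S(\beta,R)$.*

The sum is the risk of the best blockwise linear estimator chosen with knowledge of $f_0$. To first order, the prior thus contains no hidden inflation.

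If the signal has long gaps, the residual block may carry almost no energy. Its variance parameter is then near the boundary, and normality can fail. The resulting error is in the conservative direction.

**Theorem 4.2.** *Let $\mathcal F$ be either $\mathcal T(\alpha,\beta,R)$ with (2.5), or $\mathcal P(\alpha,\beta,R)$ with any $0<\beta\le\alpha$. For the prior (3.2) and every $0<\gamma<1$,*
$$\liminf_{n\to\infty}\inf_{f_0\in\mathcal F}\mathbb P_0(f_0\in C_{n,\gamma})\ge1-\gamma.$$

A fully Bayesian, uninflated credible ball is therefore honest and adaptive on every class covered by the frequentist construction of [16].

### 4.2 Exact coverage on larger classes

If the prior may depend on $n$, a small shift keeps the residual energy away from the boundary. For $s>0$, let $j$ be the first index with $K_j\ge n^{1/(2s+1)}\log n$, and put
$$D=\lceil n^{2/(4s+1)}\log n\rceil,\qquad A=\{K_j+1,\dots,K_j+D\},\qquad g=\Big(\frac{\sqrt D\log n}{n}\Big)^{1/2}e_{K_j+D},$$
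where $e_k$ is the $k$th unit vector. Let $\Pi^{n,s}$ be $Q_{B_1}\otimes\dots\otimes Q_{B_j}\otimes Q_A$ translated by $g$. For an empirical Bayes version, define
$$\hat s=(\log n)^{-1/4}+\frac{|\log\hat T|}{4\sqrt{\log n}},\qquad\hat T=\sum_{m_1\le k<m_2}Y_k^2,\qquad m_1=e^{(\log n)^{1/2}},\quad m_2=e^{(\log n)^{3/4}}.$$

**Theorem 4.3.**

*(i) For all $s,R>0$, the posterior for $\Pi^{n,s}$ satisfies a BvM theorem for the loss on the whole of $\mathcal B(s,R)$. The bound (4.1) holds for every $\beta\in[s,2s)$.*

*(ii) The posterior obtained by substituting $s=\hat s$ satisfies a BvM theorem for the loss, and the bound (4.1), on every $\mathcal T(\alpha,\beta,R)$ with $\alpha<2\beta$.*

In part (i), no honest confidence set can adapt beyond $2s$ [19]. Part (ii) covers (2.4) for every $\varepsilon<1/2$. Apart from the endpoint, this closes the gap between the sufficient and necessary conditions of [16].

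## 5 Proofs

Except in Section 5.4, $f_0\in\mathcal B(\beta,R)$, $T=T_{f_0}$, and $n$ is large. Constants and remainders are uniform over the class under discussion and over block and model indices. Set
$$\Lambda=\log n,\qquad h=(\log\Lambda)^2,\qquad \bar N=n^{1/(2\beta+1)},\qquad N=\inf_{m\ge1}\{m+nT(m)\},$$
so that $1\le N\lesssim\bar N$. We write $x=\tilde O(y)$ if $|x|\le\Lambda^Cy$ for a constant $C$.

Rescale by $X=\sqrt nY$, $\theta=\sqrt nf_0$ and $\vartheta=\sqrt nf$. For a set $B$ of $d$ coordinates, put
$$E_B=\|\theta_B\|^2,\qquad S_B=\|X_B\|^2,\qquad\bar S_B=d+E_B,\qquad\zeta_B=S_B-\bar S_B,$$
$$w_B=E_B/\bar S_B,\qquad\rho_B=dw_B,\qquad\kappa_B=d\log(1+E_B/d).$$
Note that $\frac12\min(d,E_B)\le\rho_B\le\min(d,E_B)$. The subscript $b$ abbreviates $B_b$, and $\rho=\sum_b\rho_b$.

Call $B$ *regular* if
$$\big|\|Z_B\|^2-d\big|\le h\sqrt d\qquad\text{and}\qquad|\langle\theta_B,Z_B\rangle|\le h\sqrt{E_B}.$$
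In that case $|\zeta_B|\le3h\bar S_B^{1/2}$. The inequality $\mathbb P(|\chi^2_d-d|\ge2\sqrt{dx}+2x)\le2e^{-x}$ of [12] and the Gaussian tail bound show that $B$ is regular with probability $1-O(e^{-h/4})$.

Let $\bar j=\max\{j:K_j\le n\Lambda^{1/3}\}$. Then $\bar j\asymp\Lambda^2$, and $h\sqrt{D_j}\le n$ for $j\le\bar j$. Let $\Omega_n$ be the event that all $B_b$ with $b\le4\bar j$ and all $A_j$ with $j\le\bar j$ are regular. A union bound gives $\mathbb P_0(\Omega_n)\to1$. Estimates for a fixed model are collected in Section 6.

### 5.1 The posterior distribution of $J$

Let $w_{jb}$ equal $w_b$ for $b\le j$, $w_{A_j}$ for $j<b\le4j$, and $0$ for $b>4j$. These are the ideal shrinkage factors in model $j$. The function
$$c_b(w)=-d_b\log(1-w)-w\bar S_b,\qquad0\le w<1,$$
is convex, with derivative $\bar S_b(w-w_b)/(1-w)$ and minimum $c_b(w_b)=\kappa_b-E_b$. Define the nonrandom quantities
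$$\Delta_j=\sum_b\{c_b(w_{jb})-c_b(w_b)\},\qquad\mathcal E_j=\sum_b(w_{jb}-w_b)^2\bar S_b,\qquad\Gamma_j=2\lambda_j+\Delta_j.$$
With $x=(1-w)/(1-w_b)$, we have $1-w_b\le1/\max(1,x)$, and hence
$$c_b(w)-c_b(w_b)=d_b(x-1-\log x)\ge\frac{d_b(x-1)^2}{2\max(1,x)}\ge\frac12(w-w_b)^2\bar S_b.$$
Therefore $\mathcal E_j\le2\Delta_j$. Also, since $\kappa_{A_j}\le E_{A_j}$,
$$\Delta_j=\kappa_{A_j}-\sum_{j<b\le4j}\kappa_b+\sum_{b>4j}(E_b-\kappa_b)\le\sum_{b>j}(E_b-\kappa_b)\le nT(K_j).\tag{5.1}$$
Summing the identity $(1-w)^2E_b+w^2d_b=\rho_b+(w-w_b)^2\bar S_b$ at $w=w_{jb}$ gives
$$\mathcal R_j:=\sum_{b\le j}\rho_b+\rho_{A_j}+nT(K_{4j}+1)=\rho+\mathcal E_j.\tag{5.2}$$

Let $\Gamma_*=\min_j\Gamma_j\ge1$, and define the nonrandom set
$$\mathcal J=\{j:\Gamma_j\le\Gamma_*+\Lambda^7\Gamma_*^{1/2}\}.$$
Choose $m$ with $m+nT(m)\le2N$ and take the first $K_j\ge m$. Then (5.1) and $\rho\le K_j+nT(K_j)$ show that $\Gamma_*+\rho\lesssim N$. Taking instead $K_j\asymp\bar N\sqrt{\log\Lambda}$ shows that $\Gamma_*=o(\bar N)$. By (3.1), every $j\in\mathcal J$ therefore satisfies $j\le\bar j$ and
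$$K_j+\mathcal R_j=\tilde O(N),\qquad\mathcal E_j=o(\bar N),\qquad K_j\lesssim\bar N\log\Lambda,\qquad\sqrt{D_j}\lesssim\frac{\bar N\log\Lambda}{\sqrt\Lambda}.\tag{5.3}$$

Write $\mathcal L_\vartheta=\exp(\langle\vartheta,X\rangle-\|\vartheta\|^2/2)$ and $\ell_j=-\lambda_j+\log\int\mathcal L_\vartheta\,d\Pi_j$. Then $p_j=\Pi(J=j\mid Y)$ is proportional to $e^{\ell_j}$. Let $\hat\theta_j$ be the posterior mean of $\vartheta$ in model $j$, so that $\hat\theta=\sum_jp_j\hat\theta_j=\sqrt n\hat f_n$.

Apply Lemma 6.1(i) to the $O(\Lambda^2)$ blocks of a model. On $\Omega_n$, for $j\le\bar j$,
$$2\ell_j=-\sum_bc_b(w_b)+\tilde\ell_j+O(\Lambda^3),\qquad\tilde\ell_j:=-\Gamma_j+\sum_bw_{jb}\zeta_b.\tag{5.4}$$
Put $V_{jj'}^2=\sum_b(w_{jb}-w_{j'b})^2\bar S_b$, so that $V_{jj'}\le\mathcal E_j^{1/2}+\mathcal E_{j'}^{1/2}$. By Cauchy–Schwarz, on $\Omega_n$,
$$\Big|\sum_b(w_{jb}-w_{j'b})\zeta_b\Big|\lesssim h\Lambda V_{jj'},\qquad j,j'\le\bar j.\tag{5.5}$$

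**Lemma 5.1.** *With probability tending to one, $\sum_{j\notin\mathcal J}p_j(1+\|\hat\theta_j\|)\le e^{-\Lambda^2}$.*

*Proof.* We have $\mathbb E_0(\mathcal L_\vartheta/\mathcal L_\theta)=1$ and $\int\|\vartheta\|^2d\Pi_j=n(j+1)$. For $j>\bar j$, (3.1) gives $\lambda_j\ge n\Lambda^{1/4}$. Markov's inequality thus shows that, with probability tending to one,
$$\sum_{j>\bar j}e^{-\lambda_j}\int(1+\|\vartheta\|)\mathcal L_\vartheta\,d\Pi_j\le e^{-n\Lambda^{1/5}}\mathcal L_\theta .$$
Also $\log\mathcal L_\theta\le Rn$ with probability tending to one, and $\ell_1\ge-C\Lambda$ on $\Omega_n$ by Lemma 6.1(i). The indices $j>\bar j$ therefore contribute at most $e^{-n}$.

Now let $j\le\bar j$ with $j\notin\mathcal J$, and let $j_0$ attain $\Gamma_*$. Then $x=\Gamma_j-\Gamma_*>\Lambda^7\Gamma_*^{1/2}$. On $\Omega_n$, (5.4) and (5.5) give
$$2(\ell_{j_0}-\ell_j)\ge x-C\Lambda^3(x^{1/2}+\Gamma_*^{1/2})\ge\Lambda^7/2.$$
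Since $\|\hat\theta_j\|^2\le\sum_{b\le4j}S_b\le n^3$ for all $j\le\bar j$, the result follows. ∎

The next lemma shows that the residual block is long enough in every competitive model. In particular, the posterior cannot save on the penalty $\lambda_j$ by using this block to fit strong signal.

**Lemma 5.2.** *For each class $\mathcal F$ in Theorem 4.2, there is $\eta>0$ such that, uniformly over $f_0\in\mathcal F$ and $j\in\mathcal J$,*
$$D_j\ge n^\eta N,\qquad nT(K_{4j})=o(\sqrt{D_j}),\qquad E_{A_j}=\tilde O(N).$$

*Proof.* We first show that, for a sufficiently small $\delta\in(0,1/2)$,

(a) $nT(m)\le n^\delta N$ implies $m^2\ge n^\delta N$ and $nT(m^{2-\delta})\le m^{1-\delta}$;

(b) $T(m^{2-\delta})/T(m)\to0$ as $m\to\infty$.

Suppose $\mathcal F=\mathcal T(\alpha,\beta,R)$. Then (b) holds because (2.5) implies $\alpha<2\beta$. By (2.5), we can fix $\tau$ with
$$\frac1{4\beta+1}<\tau<\frac{\beta}{\alpha(2\beta+1)}.$$
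If $nT(m)\le n^\delta N$, the lower bound on $T$ and $N\lesssim\bar N$ give $m\ge n^\tau$ for small $\delta$. Hence $m^2\ge n^{2/(4\beta+1)}$ and $nT(m^{2-\delta})\le Rm^{1/\tau-4\beta+2\beta\delta}$. As $1/\tau-4\beta<1$, this proves (a) for small $\delta$.

Suppose $\mathcal F=\mathcal P(\alpha,\beta,R)$. Then (b) is immediate. The definition of $N$ gives
$$N\gtrsim n^{1/(2\alpha+1)},\qquad nT(N/2)\ge N/2,\qquad nT(2N)\le2N.$$
If $nT(m)\le n^\delta N$, comparison of $T(m)$ with $T(N/2)$ yields $m\gtrsim Nn^{-\delta/(2\beta)}$. For any fixed $u\in(0,1/2)$, we thus have $2N\le m^{1+u}$ once $\delta$ is small. It follows that $m^2\ge N^{4/3}$ and
$$nT(m^{3/2})\le R(2N)^{2\beta+1}m^{-3\beta}\le Rm^{1-\beta+(2\beta+1)u}.$$
Choosing $u$ and then $\delta$ small proves (a).

Now fix $j\in\mathcal J$, and write $m=K_j+1$, $D=D_j$, $E=E_{A_j}$. By (5.2) and (5.3),
$$\min(D,E)+nT(K_{4j}+1)=\tilde O(N).\tag{5.6}$$
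If $nT(m)\le n^\delta N$, then (a) and (3.1) give the first two assertions with $\eta=\delta/2$. The third then follows from (5.6).

It remains to exclude $nT(m)>n^\delta N$. In that case, (5.6) gives $E\ge nT(m)/2$ and $D=\tilde O(N)=o(E)$. Applying (a) at $K_{4j}+1$ gives $D\gtrsim n^{\delta/2}\sqrt N$. Thus $m$ exceeds a positive power of $n$, and $D/\Lambda\ge m^{2-\delta}$. By (b), $E':=nT(D/\Lambda)=o(E)$.

The blocks of $A_j$ that start before $D/\Lambda$ have total length $O(D/\Lambda)$, and each has $\kappa_b\lesssim d_b\Lambda$. The other blocks have total energy at most $E'$. By concavity of the logarithm,
$$\sum_{j<b\le4j}\kappa_b\le CD+D\log(1+E'/D).$$
Using (5.1) for both $j$ and $4j$, together with $\lambda_{4j}\lesssim D$,
$$\Gamma_j-\Gamma_{4j}\ge\kappa_{A_j}-\sum_{j<b\le4j}\kappa_b-2\lambda_{4j}\ge D\Big(\log\frac{D+E}{D+E'}-C\Big)\ge D.$$
Since $D\gg\Lambda^7\Gamma_*^{1/2}$, this contradicts $j\in\mathcal J$. ∎

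The criterion $\Gamma_j$ can have several nearly equal minima. The noise nevertheless separates the corresponding models.

**Lemma 5.3.** *In the setting of Lemma 5.2, with probability tending to one,*
$$|\tilde\ell_j-\tilde\ell_{j'}|>n^{\eta/8}\quad\text{for all distinct }j,j'\in\mathcal J.$$
*Consequently, with probability tending to one, $\hat J$ is the unique maximizer of $\tilde\ell_j$ over $\mathcal J$, and $1-p_{\hat J}+\|\hat\theta-\hat\theta_{\hat J}\|\le n^{-10}$.*

*Proof.* Fix $j<j'$ in $\mathcal J$, and write $V=V_{jj'}$.

Suppose $V\ge n^{\eta/4}$. Some $b\le4\bar j$ then satisfies $|w_{jb}-w_{j'b}|\bar S_b^{1/2}\gtrsim n^{\eta/4}/\Lambda$. Conditioning on all other blocks and applying Lemma 6.3 gives
$$\mathbb P_0(|\tilde\ell_j-\tilde\ell_{j'}|\le n^{\eta/8})\lesssim\Lambda n^{-\eta/8}.$$

Suppose $V<n^{\eta/4}$. We have $c_b'(w_{jb})=0$ for $b\le j$, and $w_{jb}\le1/2$ for $b>j$ by Lemma 5.2. Convexity and Cauchy–Schwarz give
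$$\Delta_{j'}-\Delta_j\ge\sum_bc_b'(w_{jb})(w_{j'b}-w_{jb})\ge-2\mathcal E_j^{1/2}V,$$
and $\mathcal E_j^{1/2}V=\tilde O(n^{\eta/4}\sqrt N)$. Since $j$ is large, (3.1) also gives
$$\lambda_{j'}-\lambda_j\gtrsim\lambda_j/\sqrt j\gtrsim\sqrt{D_j}/\Lambda\ge n^{\eta/2}\sqrt N/\Lambda.$$
Together with (5.5), these bounds imply $\tilde\ell_j-\tilde\ell_{j'}>n^{\eta/8}$ on $\Omega_n$.

A union bound over $O(\Lambda^4)$ pairs proves the first assertion. The rest follows from (5.4), Lemma 5.1 and $\|\hat\theta_j\|^2\le n^3$. ∎

### 5.2 Proof of the BvM result (Theorem 3.1)

We first derive an expansion valid on all the classes in Theorem 4.2, which include $\mathcal T(\beta,\beta,R)$.

Let $j_1=\max\mathcal J$, and let $\mathcal G$ be generated by the observations in $B_1,\dots,B_{j_1}$. Since $K_{j_1}=\tilde O(N)$, Lemma 5.2 gives $j_1<4j$ for every $j\in\mathcal J$. Define
$$W_j=\frac1{\sqrt{2D_j}}\sum_{j_1<b\le4j}\zeta_b,\qquad a_j=w_{A_j}\sqrt{2D_j}\ge0.$$
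Then
$$\tilde\ell_j=\mu_j+a_jW_j,\qquad j\in\mathcal J,\tag{5.7}$$
where the $\mu_j$ are $\mathcal G$-measurable and the vector $(W_j)$ is independent of $\mathcal G$.

The sum defining $W_j$ is a centred chi-square variable with $(1+o(1))D_j$ degrees of freedom, plus a centred variable of variance at most $4E_{A_j}=o(D_j)$. Hence $W_j\to\mathcal N(0,1)$ in law, uniformly over $j\in\mathcal J$. By independence,
$$W_{j^*}\to\mathcal N(0,1)\text{ in law for every }\mathcal G\text{-measurable }j^*\in\mathcal J.\tag{5.8}$$
On $\Omega_n$, we also have $\sum_{j<b\le j_1}\zeta_b=\tilde O(\sqrt N)$. Thus $W_j=\zeta_{A_j}/\sqrt{2D_j}+o(1)=O(h)$.

Set
$$H(x)=\Pi\Big(\|\vartheta-\hat\theta\|^2-\|\theta-\hat\theta\|^2\le x\sqrt{2D_{\hat J}}\ \Big|\ Y\Big).$$
By Lemma 5.3, the posterior may be replaced by that of model $\hat J$. Replacing $\hat\theta$ by $\hat\theta_{\hat J}$ changes the difference of squared norms by at most $2n^{-10}\|\vartheta-\theta\|$, which is negligible by Lemma 6.2(i). The hypotheses of Lemma 6.2(ii) hold for all $j\in\mathcal J$, by (5.3) and Lemma 5.2. We conclude that
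$$\sup_x\{H(x)-\Phi(x-W_{\hat J})\}\le o_{\mathbb P_0}(1).\tag{5.9}$$

*Proof of Theorem 3.1.* Let $f_0\in\mathcal T(\beta,\beta,R)$ and $j\in\mathcal J$. By (5.3), $nT(K_j+1)\gtrsim\bar N(\log\Lambda)^{-2\beta}$. By Lemma 5.2, $E_{A_j}=nT(K_j+1)-o(\sqrt{D_j})$. Therefore
$$\frac{E_{A_j}}{h\sqrt{D_j}}\gtrsim\frac{\sqrt\Lambda}{(\log\Lambda)^{2\beta+3}}\to\infty.$$
The two-sided part of Lemma 6.2(ii) applies, and (5.9) improves to
$$\sup_x|H(x)-\Phi(x-W_{\hat J})|=o_{\mathbb P_0}(1).\tag{5.10}$$

Next, $nT(K_j+1)=\tilde O(\bar N)$ by Lemma 5.2 and (5.3). The lower bound on $T$ then gives $\bar N=\tilde O(K_j)=\tilde O(\sqrt{D_j})$. It follows that
$$a_j\le\sqrt2\,E_{A_j}/\sqrt{D_j}=\tilde O(1).$$
On $\Omega_n$, the terms $a_jW_j$ in (5.7) are therefore negligible compared with the gap in Lemma 5.3. With probability tending to one, $\hat J$ equals the first maximizer of $\mu_j$ over $\mathcal J$. That index is $\mathcal G$-measurable, so (5.8) shows that $W_{\hat J}$ is asymptotically standard normal.

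Taking medians in (5.10) gives
$$\frac{\hat L_n-\|f_0-\hat f_n\|^2}{\hat\sigma_n}=W_{\hat J}+o_{\mathbb P_0}(1).$$
This proves (2.2), and substitution into (5.10) proves (2.1). ∎

### 5.3 Credible sets

*Proof of Theorem 4.1.* Work on the intersection of $\Omega_n$ with the event of Lemma 5.1. For $j,j'\in\mathcal J$, Lemma 6.1(iii), (6.1) and (5.3) give
$$\|\hat\theta_j-\hat\theta_{j'}\|^2\lesssim\sum_b(w_{jb}-w_{j'b})^2S_b+\tilde O(1)\lesssim\mathcal E_j+\mathcal E_{j'}+\tilde O(1)=o(\bar N).$$
Thus $\|\hat\theta_j-\hat\theta\|^2=o(\bar N)$ for every $j\in\mathcal J$.

By Lemma 6.2(i) and (5.2), $\|\theta-\hat\theta_j\|^2=\rho+o(\bar N)$. By (5.3), $h^2(\sqrt{jK_j}+\sqrt{D_j})=o(\bar N)$. The same lemma and Markov's inequality then give $\|\vartheta-\hat\theta_j\|^2\le\rho+o(\bar N)$ with posterior probability tending to one in model $j$. Since $\rho\lesssim\bar N$, the triangle inequality and averaging over $j$ prove (4.1). The sum there is $\rho/n$.

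For the constant, let $f_0\in\mathcal S(\beta,R)$. Use the shrinkage factor $u_b=(1-(K_{b-1}/m)^\beta)_+$ on $B_b$, with $K_0=0$. As $m\to\infty$, (3.1) and a Riemann sum give
$$\rho\le\sum_b\{(1-u_b)^2E_b+u_b^2d_b\}\le nRm^{-2\beta}+(1+o(1))\frac{2\beta^2m}{(\beta+1)(2\beta+1)}.$$
The choice $m^{2\beta+1}=nR(\beta+1)(2\beta+1)/\beta$ yields $\rho\le(P(\beta,R)+o(1))\bar N$. ∎

*Proof of Theorem 4.2.* On these classes, $\hat J$ may depend substantially on the $W_j$. We show that this dependence can only increase coverage.

Fix $z<\Phi^{-1}(1-\gamma)$. If $f_0\notin C_{n,\gamma}$, then $H(0)\ge1-\gamma$. Thus (5.9) gives
$$\mathbb P_0(f_0\notin C_{n,\gamma})\le\mathbb P_0(W_{\hat J}<-z)+o(1).$$
Let $j^*$ be the first maximizer of $\mu_j-a_jz$ over $\mathcal J$, which is $\mathcal G$-measurable. If $W_{\hat J}<-z\le W_{j^*}$, then $\hat J\ne j^*$ and
$$\tilde\ell_{\hat J}\le\mu_{\hat J}-a_{\hat J}z\le\mu_{j^*}-a_{j^*}z\le\tilde\ell_{j^*}.$$
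By Lemma 5.3, this has probability tending to zero. Hence, by (5.8),
$$\mathbb P_0(W_{\hat J}<-z)\le\mathbb P_0(W_{j^*}<-z)+o(1)=\Phi(-z)+o(1).$$
Letting $z$ increase to $\Phi^{-1}(1-\gamma)$ completes the proof. ∎

*Proof of Theorem 4.3.* We argue uniformly over $f_0\in\mathcal B(\beta,R)$ and
$$\beta/2+\Lambda^{-1/4}/2\le s\le\beta.\tag{5.11}$$
The definitions of $j$ and $D$ give, for some $\eta>0$,
$$\bar N\le K_j\le n^{-2\eta}D,\qquad nT(K_j)+\Lambda\sqrt D=o(\bar N),\qquad nT(K_j+D)\le nRD^{-2s}=o(\sqrt D).$$
Subtract $g$ from the data, the parameter and the prior. This affects only the last coordinate of $A$. For the translated parameter, the preceding bounds imply
$$\tfrac12\Lambda\sqrt D\le E_A\le2nT(K_j)+2\Lambda\sqrt D=o(\bar N).$$
The blocks $B_1,\dots,B_j,A$ are regular with probability tending to one, so all parts of Lemma 6.2 apply. Part (i) of that lemma gives (4.1), because $\rho_A\le E_A$. Part (ii) gives (5.10) with the asymptotically standard normal variable $\zeta_A/\sqrt{2D}$ in place of $W_{\hat J}$. The BvM theorem follows as before, with $\hat\sigma_n=\sqrt{2D}/n$. This proves (i).

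For (ii), both $T(m_2)$ and $m_2/n$ are $o(T(m_1))$. The triangle inequality therefore gives $\hat T/T(m_1)\to1$ in probability. With probability tending to one,
$$\frac\beta2-O(\Lambda^{-1/2})\le\frac{|\log\hat T|}{4\sqrt\Lambda}\le\frac\alpha2+O(\Lambda^{-1/2}).$$
Since $\alpha<2\beta$, the estimate $\hat s$ then satisfies (5.11).

Conditionally on $(Y_k)_{k<m_2}$, the block $A$ and the shift $g$ are fixed, and $A$ lies beyond $m_2$. So $A$ is still regular with probability tending to one, and $\zeta_A/\sqrt{2D}$ is still asymptotically standard normal. The other blocks are regular on $\Omega_n$. Lemma 6.2 holds for every realization with regular blocks, so the proof of (i) applies. ∎

### 5.4 Remaining proofs

*Proof of Theorem 3.2.* Suppose (3.3) holds. For an integer $M$, put $a=(2M)^{-\beta-1/2}$ and $\delta=Ma^2$. Let $M/n^{2/(4\beta+1)}\to\infty$ so slowly that $n\delta\to\infty$ and the left side of (3.3) is $o_{\mathbb P}(\delta)$. Note that $Mn^2a^4\to0$.

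Let $g$ have independent, equally likely values $\pm a$ on the first $M$ odd coordinates, and vanish elsewhere. Then $f_*+g\in\mathcal F_\beta$ and $\|g\|^2=\delta$. Generate $Y$ from $f_*+g$. The chi-square divergence of its marginal law from $\mathbb P_{f_*}$ is $\cosh(na^2)^M-1\to0$. The two laws therefore merge in total variation.

Given $Y$, the nonzero coordinates of $g$ are independent with means $a\tanh(naY_k)$. Consequently,
$$\mathbb E\|\mathbb E(g\mid Y)\|^2\le Mn^2a^4(a^2+1/n)=o(1/n).$$
With $L=\|f_*-\tilde f_n\|^2$, it follows that
$$\mathbb E\big(\langle g,f_*-\tilde f_n\rangle^2\mid Y\big)\le\big(a^2+\|\mathbb E(g\mid Y)\|^2\big)L=o_{\mathbb P}(L/n).$$

The event $\|f_*+g-\tilde f_n\|\le r_n'$ has probability tending to $p'$. On this event $\sqrt L\le r_n'+\sqrt\delta$, so the inner product is $o_{\mathbb P}(\delta)$. Expanding the square gives, on the same event,
$$L\le r_n'^2-\delta+o_{\mathbb P}(\delta)=r_n^2-\delta+o_{\mathbb P}(\delta).$$
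Thus $p'\le\lim\mathbb P_{f_*}(L\le r_n^2)=p$, a contradiction. ∎

*Proof of Corollary 3.3.* The posterior is Gaussian with covariance at most $I/n$. By Gaussian concentration for Lipschitz functions, any two fixed quantiles $r_n\le r_n'$ of $\|f-\hat f_n\|$ differ by $O(n^{-1/2})$. Hence $r_n'^2-r_n^2\lesssim r_n'/\sqrt n$. The rate in the corollary equals $n^{1/2-4\beta/(4\beta+1)}$, so a radius of smaller order would imply (3.3). ∎

## 6 Technical facts and results

### 6.1 A single block

Let $B$ have $d\ge8$ coordinates. We drop the subscript from $E_B,S_B,\bar S_B,\zeta_B$. Under $Q_B$, put $w=nt/(d+nt)$ and $G=(1-w)S$. The posterior has the representation
$$\vartheta_B=wX_B+\sqrt w\,\xi,$$
where $\xi$ is standard normal and independent of $w$. Its mean is $\hat\theta_B=\bar wX_B$, with $\bar w=\mathbb E(w\mid Y)$. The marginal likelihood ratio is
$$M_B=\int_0^\infty e^{q(w(t))/2}e^{-t}\,dt,\qquad q(w)=d\log(1-w)+wS.$$

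**Lemma 6.1.** *Suppose that $B$ is regular, $E\lesssim n$ and $h\sqrt d\le n$. Then:*

*(i) $2\log M_B=q(w_B)+O(\Lambda)$, and $\log M_B\ge-C\Lambda$.*

*(ii) The posterior law of $G$ is within $C(E+h\bar S^{1/2})/n$, in total variation, of a $\chi^2_{d-2}$ law conditioned to $(0,S)$.*

*(iii) $(S+\bar S)\,\mathbb E((w-w_B)^2\mid Y)\lesssim h^2$. In particular, $\|\hat\theta_B-w_BX_B\|\lesssim h$.*

*(iv) $\|\theta_B-\hat\theta_B\|^2=\rho_B+O(h\sqrt{\rho_B}+h^2)$, and*
$$\mathbb E\Big(\big|\|\vartheta_B-\hat\theta_B\|^2-wd\big|\ \Big|\ Y\Big)\lesssim h^2+\bar w\sqrt d,\qquad\mathbb E(|wd-\rho_B|\mid Y)\lesssim h\sqrt d.$$

*Proof.* Regularity implies
$$S\le2\bar S+3h^2,\qquad\bar S\le2S+9h^2.\tag{6.1}$$
The maximizer of $q$ on $[0,1)$ is $\hat w=(1-d/S)_+$. Considering $S\ge d$ and $S<d$ separately gives
$$|\hat w-w_B|\le|\zeta|/\bar S\le3h\bar S^{-1/2}.\tag{6.2}$$

(i) The function $q(w)-w\zeta$ is maximized at $w_B$. Therefore
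$$0\le q(\hat w)\le q(w_B)+(\hat w-w_B)\zeta\le q(w_B)+9h^2.$$
This gives the upper bound on $M_B$, and also $q(w_B)\ge-9h^2$. For the lower bound, note that $w(E/n)=w_B$ and $\frac{d}{dt}q(w(t))\ge-n$. Integrating over $[E/n,(E+1)/n]$ gives $2\log M_B\ge q(w_B)-2\Lambda-C$.

(ii) Let $\mathbb E^\flat$ denote posterior expectation with the factor $e^{-t}$ removed. We have $t=(d/n)(S/G-1)$. A change of variables shows that, under $\mathbb E^\flat$, $G$ is $\chi^2_\nu$ conditioned to $(0,S)$, with $\nu=d-2$. If $\pi$ is its density, integration by parts gives
$$\mathbb E^\flat\{2G\varphi'(G)+(\nu-G)\varphi(G)\}=2S\pi(S-)\varphi(S)$$
for each of the three functions $\varphi$ used below.

Put $\nu_0=\min(\nu,S)$. The choice $\varphi=1$ and the bound $G<S$ give $\mathbb E^\flat G\le\nu_0$. The choice $\varphi(x)=x-\nu_0$ gives
$$\mathbb E^\flat(G-\nu_0)^2\le\mathbb E^\flat(G-\nu)(G-\nu_0)\le2\nu_0.\tag{6.3}$$
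The choice $\varphi(x)=1/x-1/S$, followed by (6.3), gives
$$\mathbb E^\flat t=\frac dn\cdot\frac{S-\mathbb E^\flat G+2}{d-4}\lesssim\frac{(S-d)_++\sqrt d}{n}\lesssim\frac{E+h\bar S^{1/2}}{n}\lesssim1.$$
The actual posterior has density $e^{-t}/\mathbb E^\flat e^{-t}$ with respect to this law. By Jensen's inequality, the density is at most $\exp(\mathbb E^\flat t)$. This proves (ii), and shows that the density is bounded.

(iii) We have $S(w-\hat w)=\min(d,S)-G$. The difference $\min(d,S)-\nu_0$ is at most $2$, and it vanishes unless $S>6$. Hence (6.3) and the bounded density give $S\,\mathbb E((w-\hat w)^2\mid Y)\lesssim1$. Combine this with (6.1), (6.2) and $w,\hat w,w_B\in[0,1]$.

(iv) Expanding the square and using regularity,
$$\|\theta_B-w_BX_B\|^2-\rho_B=w_B^2(\|Z_B\|^2-d)-2w_B(1-w_B)\langle\theta_B,Z_B\rangle=O(h\sqrt{\rho_B}).$$
The first claim now follows from (iii). For the second, write
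$$\|\vartheta_B-\hat\theta_B\|^2-wd=(w-\bar w)^2S+2(w-\bar w)\sqrt w\langle X_B,\xi\rangle+w(\|\xi\|^2-d)$$
and apply (iii) to the first two terms. The last claim follows from (iii) and $\rho_B=w_Bd$. ∎

### 6.2 A single model

**Lemma 6.2.** *Consider the prior $Q_{B_1}\otimes\dots\otimes Q_{B_j}\otimes Q_A$, where $j\le\bar j$ and $A$ consists of the $D\ge8$ coordinates following $K_j$. Suppose that these blocks are regular, $\|\theta\|^2\lesssim n$ and $h\sqrt D\le n$. Let $\hat\theta$ be the posterior mean, and put*
$$\rho'=\sum_{b\le j}\rho_b+\rho_A,\qquad F=\sum_{k>K_j+D}\theta_k^2.$$

*(i) We have $\|\theta-\hat\theta\|^2=\rho'+F+\tilde O(\sqrt{\rho'}+1)$ and*
$$\mathbb E\Big(\big|\|\vartheta-\hat\theta\|^2-\rho'\big|\ \Big|\ Y\Big)\lesssim h^2\big(\sqrt{jK_j}+\sqrt D\big).$$

*(ii) Suppose also that $K_j+E_A\le n^{-\eta}D$ for some fixed $\eta>0$, that $F=o(\sqrt D)$, and that $E_A+h\sqrt D=o(n)$. Then, uniformly in $x$,*
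$$\Pi\Big(\|\vartheta-\hat\theta\|^2-\|\theta-\hat\theta\|^2\le x\sqrt{2D}\ \Big|\ Y\Big)\le\Phi\Big(x-\frac{\zeta_A}{\sqrt{2D}}\Big)+o(1).$$
*If in addition $E_A/(h\sqrt D)\to\infty$, this holds with equality.*

*Proof.* Part (i) follows by summing Lemma 6.1(iv) over the blocks and using Cauchy–Schwarz.

In part (ii), remainders are measured in posterior $L^1$. The blocks $B_1,\dots,B_j$ contribute $O(h^2\sqrt{jK_j})=o(\sqrt D)$ to the difference of squared norms. The coordinates beyond $A$ contribute $-F=o(\sqrt D)$. On $A$, we have $w_A\le n^{-\eta}$, $\rho_A\le n^{-\eta}D$ and $\bar w\le w_A+Ch/\sqrt D=o(1)$. Lemma 6.1(iv) therefore gives
$$\|\vartheta-\hat\theta\|^2-\|\theta-\hat\theta\|^2=(w-w_A)D+o(\sqrt D).$$

By Lemma 6.1(iii), $(w-w_A)(S_A-D)$ has order at most $h(E_A+h\sqrt D)/\sqrt D=o(\sqrt D)$. We also have the exact identity
$$(w-w_A)S_A=D-G+(1-w_A)\zeta_A,$$
and $w_A\zeta_A=o(\sqrt D)$. Hence
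$$\|\vartheta-\hat\theta\|^2-\|\theta-\hat\theta\|^2=(D-G)+\zeta_A+o(\sqrt D).$$

By Lemma 6.1(ii), we may replace the law of $G$ by $\chi^2_{D-2}$ conditioned on $G<S_A$. Without the conditioning, $(D-G)/\sqrt{2D}$ is asymptotically standard normal. The conditioning makes this variable stochastically larger, which proves the inequality.

If $E_A/(h\sqrt D)\to\infty$, regularity gives $(S_A-D)/\sqrt D\to\infty$. The conditioning event then has probability tending to one, which gives equality. ∎

### 6.3 Anti-concentration

**Lemma 6.3.** *If $d=|B|\ge8$, the density of $S_B$ under $\mathbb P_0$ is bounded by $C\bar S_B^{-1/2}$.*

*Proof.* The characteristic function of $S_B$ has modulus
$$(1+4x^2)^{-d/4}\exp\{-2E_Bx^2/(1+4x^2)\}.$$
This is at most $e^{-c\bar S_Bx^2}$ for $|x|\le1$, and at most $(1+4x^2)^{-1}e^{-c\bar S_B}$ for $|x|>1$. Fourier inversion gives the bound. ∎
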